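\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Geodesics and odd factors]{Isometry-invariant geodesics,\\
odd factors and fixed point formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

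\begin{abstract}
We define complexes with an odd factor, by a parity condition on one rational
homotopy group of one direct factor. On a $1$-connected closed manifold with an
odd factor, every isometry of every metric has an invariant geodesic. This
extends a theorem of Papadima and P\u{a}unescu: no hypothesis on derivations is
needed, and the complementary factor is arbitrary. Using fixed point formulas,
we also find invariant geodesics for all isometries of $1$-connected closed
manifolds of dimension at most $9$ or of non-negative scalar curvature, and for
all isometries of infinite order of arbitrary closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complexes with an odd factor.}
Let $S$ be a $1$-connected finite complex, with rationalization $S_\Q$. By a
{\it splitting} we mean a homotopy equivalence
\begin{equation}\label{eq:split}
S_\Q\simeq X\times Y\, .
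\end{equation}
Both factors are rational spaces with finite-dimensional cohomology. One of
them may be a point.

\begin{definition}\label{def:odd}
The complex $S$ has an {\em odd factor} if there are a splitting
\eqref{eq:split} and an integer $k$ such that:
\begin{enumerate}
\item[(i)] $\dim_\Q\pi_k(X)$ is odd;
\item[(ii)] if $k$ is odd, then $S^k_\Q$ is not a direct factor of both
$X$ and $Y$.
\end{enumerate}
\end{definition}

A large supply of examples comes from weighted artinian complete
intersections ($WACI$'s). These are the finite-dimensional algebras
\[
\A=\Q[x_1,\dots,x_r]/(f_1,\dots,f_r)\, ,
\]
with variables of positive even degrees and homogeneous relations, which we take
without linear part. There is exactly one $1$-connected rational homotopy type
$X_\A$ with cohomology $\A$. Its homotopy groups have a basis with degrees
$|x_i|$ and $|f_i|-1$, and $\dim\A=\prod_i|f_i|/|x_i|$; see \cite{H},
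\cite[\S32]{FHT}. Having no odd cohomology, $X_\A$ automatically satisfies (ii).

\begin{definition}\label{def:oddalg}
The $WACI$ $\A$ is {\em odd} if some degree occurs an odd number of times in the
list $|x_1|,\dots,|x_r|$, or in the list $|f_1|,\dots,|f_r|$.
\end{definition}

For instance, $\A$ is odd whenever $\dim\A$ is not a square. Papadima and
P\u{a}unescu \cite{PP} call $\A$ {\it simple} when three conditions hold: $\A$ has
no derivations of negative degree, its derivations of degree zero form a line,
and the largest $|f_i|$ occurs only once. They call a space {\it homologically
homogeneous} ($HH$) when its rational cohomology is a tensor product of simple
$WACI$'s. This includes the equal rank homogeneous spaces. The third condition
alone makes $\A$ odd, so every $HH$ complex which is not rationally a point has
an odd factor.

\subsection{Isometry--invariant geodesics.}
All manifolds are smooth. The manifold $M$ is always closed, connected and of
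positive dimension $m$. Given an isometry $a$ of $M$, an {\it invariant geodesic}
is a non-constant geodesic $\gamma$ with $a(\gamma(t))=\gamma(t+T)$ for some
$T>0$ and all $t$. The problem, which goes back to Grove \cite{G1,G2,G3}, is
whether
\begin{equation}\label{eq:ideal}
\text{every isometry of every metric on $M$ has an invariant geodesic.}
\end{equation}
A quarter turn of the square torus has none. No $1$-connected counterexample is
known.

Grove found invariant geodesics for isometries homotopic to the identity. For
$1$-connected $M$, he showed that they exist unless $\id-a_*$ is bijective on
all homotopy groups. Grove and Halperin \cite{GH} deduced \eqref{eq:ideal} when
$m$ is odd, and when $M$ is not {\it elliptic}, that is, when
$\pi_*(M)\otimes\Q$ is infinite-dimensional. The main theorem of \cite{PP} gives
\eqref{eq:ideal} for $HH$ manifolds. We know of no later progress on
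\eqref{eq:ideal}. More recent work, such as \cite{Ma,MM}, concerns the number of
invariant geodesics of isometries homotopic to the identity.

Our main result is the following.

\begin{theorem}\label{thm:main}
A $1$-connected closed manifold $M$ has property \eqref{eq:ideal} in each of
the following cases.
\begin{enumerate}
\item\label{m1} $M$ has an odd factor.
\item\label{m2} $M$ is homotopy equivalent to a product $S^k\times Y$, with
$k\ge2$ and $k\ne3,7$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Property \eqref{eq:ideal} holds if $M$ is $1$-connected and
$H^*(M,\Q)=\A\otimes\B$, where $\A$ and $\B$ are $WACI$'s and $\A$ is odd. It
also holds for the product of such a manifold with any $1$-connected closed
manifold.
\end{corollary}

Indeed, $M_\Q\simeq X_\A\times X_\B$, and $X_\A$ is an odd factor in both cases.
Compared with \cite{PP}, the two conditions on derivations have disappeared. The
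third one is weakened to a parity condition, imposed on a single factor.

\subsection{Beyond the homotopy criterion.}
Grove's criterion cannot settle the problem by itself: a periodic
{\it homeomorphism} of $S^3\times S^3$ may have one fixed point and make
$\id-a_*$ bijective (\S\ref{ex:kervaire}). The next three results use the
smoothness of $a$, through fixed point formulas. The first one needs no
topological hypothesis at all.

\begin{theorem}\label{thm:sym}
Let $M$ be any closed Riemannian manifold. An isometry without invariant
geodesics has finite centralizer in $\Isom(M)$. In particular:
\begin{enumerate}
\item every isometry of infinite order has an invariant geodesic;
\item if the identity component of $\Isom(M)$ is not abelian, then every
isometry has an invariant geodesic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:low}
A $1$-connected closed $m$-manifold $M$ has property \eqref{eq:ideal} in each of
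the following cases.
\begin{enumerate}
\item $m\le9$.
\item $m\le13$, and $M$ is not rationally equivalent to $S^5\times S^5$ or to
$(S^3)^4$.
\item $\chi(M)\ne0$, and either $m\le15$ or $m\not\equiv0\pmod4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:curv}
Every isometry of the closed Riemannian manifold $M$ has an invariant geodesic
in each of the following cases.
\begin{enumerate}
\item\label{c1} $\pi_1(M)$ is finite and the scalar curvature is non-negative.
\item\label{c2} The Ricci curvature is non-negative and $M$ is not flat.
\end{enumerate}
\end{theorem}

The square torus shows that the flat case must be excluded.

We do not prove \eqref{eq:ideal} for all $1$-connected manifolds, nor for all
those with $\chi\ne0$. What we obtain is that a $1$-connected counterexample
must be a periodic isometry of an elliptic spin manifold of even dimension at
least $10$, which has no odd factor and carries a non-zero harmonic spinor.

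\section{Proof of the main result}\label{sec:main}

As in \cite{PP}, we show that $a$ permutes certain subquotients of the homotopy
groups. In \cite{PP} they are weight spaces for a torus of automorphisms of the
cohomology. Here they are joint eigenspaces of the projections attached to
different splittings.

\subsection{Isometries without invariant geodesics.}
Let $M^a$ be the fixed point set of $a$, and let $\Lambda_aM$ be the space of
paths $c\colon[0,1]\to M$ with $c(1)=a(c(0))$. We start from Grove's theorem
\cite{G1,G2}: {\it if $a$ has no invariant geodesic, then the inclusion of the
constant paths, $M^a\to\Lambda_aM$, is a homotopy equivalence.}

In this situation $M^a$ is non-empty. It is also finite, since a component of
positive dimension would be totally geodesic and would contain a closed geodesic.
Fix $x_0\in M^a$, a point $\tilde x_0$ above it in the universal cover $\wM$, and
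the lift $\tilde a$ of $a$ which fixes $\tilde x_0$. The first two parts of the
next lemma are essentially Grove's.

\begin{lemma}\label{lem:grove}
Assume that $a$ has no invariant geodesic. Then:
\begin{enumerate}
\item\label{g1} $a_*$ fixes no non-trivial element of $\pi_1(M,x_0)$, and
$\id-a_*$ is bijective on $\pi_k(M,x_0)$ for $k\ge2$;
\item\label{g2} $\tilde x_0$ is the only fixed point of $\tilde a$;
\item\label{g3} $\wM$ is spin.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{g1}. The component of $x_0$ in $\Lambda_aM$ is contractible. Consider
the fibration $\Lambda_aM\to M$, $c\mapsto c(0)$, with fiber $\Omega M$. For
$k\ge2$, its connecting map $\pi_k(M)\to\pi_{k-1}(\Omega M)=\pi_k(M)$ is
$\pm(\id-a_*)$. The image of $\pi_1(\Lambda_aM)$ in $\pi_1(M)$ is the fixed
subgroup of $a_*$. Both claims follow.

Part \eqref{g2}. The space $\Lambda_{\tilde a}\wM$ is connected, and each
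component of $\Lambda_aM$ contains one point of $M^a$. So every fixed point of
$\tilde a$ lies above $x_0$, and equals $\delta\tilde x_0$ for a deck
transformation $\delta$. Then $a_*(\delta)=\delta$, whence $\delta=1$.

Part \eqref{g3}. The class $w_2(\wM)$ is a homomorphism from
$H_2(\wM,\Z)=\pi_2(M)$ to $\F_2$. It is $a_*$-invariant, so it vanishes on the
image of $\id-a_*$, which is all of $\pi_2(M)$.
\end{proof}

Call a root of unity {\it admissible} if its order is divisible by at least two
primes. Such a root is not real. The use of compactness in the next lemma follows
\cite{GH}.

\begin{lemma}\label{lem:adm}
If $M$ is $1$-connected and $a$ has no invariant geodesic, then all eigenvalues
of $a_*$ on $\pi_k(M)\otimes\Q$ are admissible roots of unity. In particular,
$\pi_k(M)$ has even rank for every $k$.
\end{lemma}

\begin{proof}
Since $\Isom(M)$ is compact, a power of $a$ is homotopic to the identity. The
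characteristic polynomial $P$ of $a_*$ is therefore a product of cyclotomic
polynomials $\Phi_n$. By Lemma~\ref{lem:grove}\eqref{g1}, $P(1)=\pm1$. But
$\Phi_1(1)=0$, and $\Phi_n(1)=p$ when $n>1$ is a power of the prime $p$.
\end{proof}

\subsection{Comparing two splittings.}
Let $Z$ be a $1$-connected space of $CW$ homotopy type. Let $H(Z)$ be the
component of the identity in the space of self-maps of $Z$. The {\it Gottlieb
group} $G_k(Z)\subset\pi_k(Z)$ is the image of $\pi_k(H(Z))$ under evaluation at
the base point \cite{Go}. Let $K_k(Z)\subset\pi_k(Z)$ be the kernel of the
Hurewicz map. Both subgroups are preserved by self-equivalences. Both are
subspaces when $Z$ is rational, and
\begin{equation}\label{eq:add}
\begin{aligned}
G_k(X\times Y)&=G_k(X)\oplus G_k(Y)\, ,\\
K_k(X\times Y)&=K_k(X)\oplus K_k(Y)\, .
\end{aligned}
\end{equation}

An equivalence $Z\simeq X\times Y$ defines an idempotent $e$ of $\pi_k(Z)$, the
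projection onto $\pi_k(X)$. By \eqref{eq:add}, $e$ preserves $G_k(Z)$ and
$K_k(Z)$. The next lemma is modelled on a step in the Krull--Remak--Schmidt
theorem for groups, with $G_k$ in place of the center and $K_k$ in place of the
commutator subgroup. For related results on rational homotopy types, see
\cite{BD,LS}.

\begin{lemma}\label{lem:comm}
Let $e$ and $e'$ be the idempotents of two equivalences, $Z\simeq X\times Y$ and
$Z\simeq X'\times Y'$. Then $e'e-ee'$ maps $\pi_k(Z)$ into $G_k(Z)$. If $Z$ is
rational, then $e'e-ee'$ also vanishes on $K_k(Z)$.
\end{lemma}

\begin{proof}
Use the second equivalence to define $\mu\colon Z\times Z\to Z$ by
$\mu(z_1,z_2)=(\pr_{X'}z_1,\pr_{Y'}z_2)$. The map $z\mapsto\mu(z,z)$ is homotopic
to the identity, and $z\mapsto\mu(z,*)$ induces $e'$. Now identify $Z$ with
$X\times Y$, and define $\Psi\colon Z\times Z\to Z$ by
\[
\Psi\big((x,y),(x_1,y_1)\big)=
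\big(x_1,\ \pr_Y\mu((x,y_1),(*,y_1))\big)\, .
\]
Then $\Psi(*,\cdot)$ is homotopic to the identity, and $\Psi(\cdot,*)$ induces
$(1-e)e'e$ on $\pi_k(Z)$. Taking the adjoint of $\Psi$, we see that $(1-e)e'e$ is
induced by a composite
\[
Z\longrightarrow H(Z)\xrightarrow{\ \mathrm{ev}\ }Z\, .
\]
Its image therefore lies in $G_k(Z)$.

The space $H(Z)$ is a connected $H$-space. By the Cartan--Serre theorem
\cite[Appendix]{MiMo}, the kernel of its Hurewicz map is a torsion group. So
$K_k(Z)$ is sent to torsion elements, and these vanish in $\pi_k(Z)$ if $Z$ is
rational.

Interchanging $X$ and $Y$ gives the same conclusions for $ee'(1-e)$. Finally,
$e'e-ee'=(1-e)e'e-ee'(1-e)$.
\end{proof}

The next lemma is due to Oprea \cite{O}. We include the short proof.

\begin{lemma}\label{lem:oprea}
Let $X$ be a $1$-connected rational space with finite-dimensional cohomology. If
$G_k(X)\not\subset K_k(X)$, then $k$ is odd and $S^k_\Q$ is a direct factor of
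$X$.
\end{lemma}

\begin{proof}
Choose $\xi\in G_k(X)$ and $c\in H^k(X,\Q)$ with $\langle c,\xi\rangle=1$. There
is a map $\Psi\colon S^k\times X\to X$ extending $\xi\vee\id$, and
$\Psi^*c=\iota\times1+1\times c$, where $\iota$ generates $H^k(S^k)$.

If $k$ were even, then $\Psi^*c^j=j\,\iota\times c^{j-1}+1\times c^j$, and $c$
would not be nilpotent. So $k$ is odd, and $K(\Q,k)=S^k_\Q$. If $X'$ is the
homotopy fiber of $c\colon X\to S^k_\Q$, then $\Psi$ induces a map
$S^k\times X'\to X$ which is an isomorphism on rational homotopy groups.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\alpha$ be an automorphism of a finite-dimensional vector space $L$, and let
$e$ be an idempotent of odd rank. Assume that the idempotents
$\alpha^ie\alpha^{-i}$, $i\in\Z$, commute. Then there are $l\ge1$ and an
odd-dimensional subspace $L_0\subset eL$, preserved by $\alpha^l$, with the
following property. If $P_0$ is the characteristic polynomial of
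$\alpha^l|_{L_0}$, then $P_0(z^l)$ divides the characteristic polynomial of
$\alpha$.
\end{lemma}

\begin{proof}
The space $L$ is the direct sum of the joint eigenspaces of these idempotents,
and $\alpha$ permutes them. Since $eL$ is a sum of joint eigenspaces, it contains
one of odd dimension, $L_0$. Let $l$ be the length of its orbit. On
$L_0\oplus\alpha L_0\oplus\dots\oplus\alpha^{l-1}L_0$, the characteristic
polynomial of $\alpha$ is $P_0(z^l)$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}.}
Assume that the isometry $a$ has no invariant geodesic.

Part \eqref{m1}. Let $Z=M_\Q\simeq X\times Y$ and $k$ be as in
Definition~\ref{def:odd}. By Lemma~\ref{lem:adm}, $\pi_k(X)$ and $\pi_k(Y)$ both
have odd dimension. By (ii) and Lemma~\ref{lem:oprea}, we may assume that
$G_k(X)\subset K_k(X)$, after interchanging $X$ and $Y$ if necessary. Set
\[
L=\big(\pi_k(Z)/G_k(Z)\big)\oplus\big(G_k(Z)\cap K_k(Z)\big)\, .
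\]
Both $a_*$ and $e$ act on $L$. By \eqref{eq:add}, the rank of $e$ on $L$ is
$\dim\pi_k(X)$, which is odd. Each $a_*^ie\,a_*^{-i}$ is the idempotent of a
splitting of $Z$, so these idempotents commute on $L$, by Lemma~\ref{lem:comm}.

Apply Lemma~\ref{lem:lin}. The rational polynomial $P_0$ has odd degree, and its
roots are roots of unity. So one of them is $\pm1$. Hence all $l$-th roots of $1$,
or all $l$-th roots of $-1$, are eigenvalues of $a_*$ on $\pi_k(M)\otimes\Q$. In
either case, one of these roots has order a power of $2$. This contradicts
Lemma~\ref{lem:adm}.

Part \eqref{m2}. Take $Z=M\simeq S^k\times Y$ and
$L=(\pi_k(M)/G_k(M))\otimes\F_2$. The group $G_k(S^k)$ is $0$ for $k$ even, and
$2\Z$ for odd $k\ne1,3,7$; see \cite{Go}. Thus $e$ has rank one on $L$. Its
conjugates commute, by Lemma~\ref{lem:comm}. In Lemma~\ref{lem:lin} we now have
$P_0(z)=z-1$, so $\id-a_*$ is not surjective on $L$. This contradicts
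Lemma~\ref{lem:grove}\eqref{g1}. \qed

\section{Circle actions and periodicity}\label{sec:sym}

The argument of this section is in the spirit of the vanishing theorem of Atiyah
and Hirzebruch \cite{AH}. It rests on an orientability property which is well
known for periodic maps \cite{E,BT}.

\begin{lemma}\label{lem:or}
Let $h$ be an isometry of a $1$-connected Riemannian spin manifold $N$, not
necessarily compact. Then every component $F$ of $N^h$ is orientable.
\end{lemma}

\begin{proof}
If $h$ reverses orientation, replace $(N,h)$ by $(N\times\R,h\times(-\id))$. So
we may assume that $h$ preserves orientation. It then lifts to the unique spin
structure. Along $F$, the lift is a continuous family of elements
$s(x)\in\Spin(T_xN)$ covering $dh_x$.

The normal bundle $\nu$ of $F$ has even rank $2c$. In a suitable orthonormal
basis of $\nu_x$,
\[
s(x)=\pm\prod_{j=1}^c\Big(\cos\frac{\theta_j}{2}
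+\sin\frac{\theta_j}{2}\,e_{2j-1}e_{2j}\Big)\, ,
\qquad \theta_j\not\equiv0\pmod{2\pi}\, .
\]
Identify the Clifford algebra with the exterior algebra. The component of $s$ of
degree $2c$ is then a nowhere vanishing section of $\bigwedge^{2c}\nu$. Thus
$\nu$, and hence $F$, is orientable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}.}
Assume that $a$ has no invariant geodesic and that its centralizer is infinite.
Being a compact Lie group, the centralizer contains a circle $C$. This circle
preserves the finite set $M^a$, so it fixes $x_0$. Its action lifts to an action
on $\wM$ which fixes $\tilde x_0$ and commutes with $\tilde a$ and with the deck
transformations.

The circle acts non-trivially on $T_{x_0}M$. Choose a common eigenvector of $a$
and $C$ in $T_{x_0}M\otimes\C$, with non-zero $C$-weight. There is $z\in C$ such
that $az$ fixes this vector. Set $h=\tilde az$, and let $F$ be the component of
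$\wM^h$ through $\tilde x_0$. Then $\dim F>0$.

We claim that $F$ is compact. By path lifting, $F$ covers the component of
$M^{az}$ through $x_0$. Suppose that $y$ and $\delta y$ both lie in $F$, for a
deck transformation $\delta$. Then $h\delta h^{-1}=\delta$. As
$h\delta h^{-1}=a_*(\delta)$, Lemma~\ref{lem:grove}\eqref{g1} gives $\delta=1$.
The covering is therefore bijective, which proves the claim.

By Lemmas~\ref{lem:grove}\eqref{g3} and~\ref{lem:or}, $F$ is orientable. The
circle $C$ acts on $F$. Any point of $F$ fixed by $C$ is fixed by $\tilde a$, so
it equals $\tilde x_0$, by Lemma~\ref{lem:grove}\eqref{g2}. However, a circle
cannot act with exactly one fixed point on a closed oriented manifold of positive
dimension. Indeed, by Bott's residue formula \cite{Bo}, the reciprocals of the
products of the weights at the fixed points add up to zero. This contradiction
proves the first assertion.

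An isometry of infinite order has infinite centralizer. If the identity component
of $\Isom(M)$ is not abelian, then $\mathrm{Ad}(a)$ preserves the non-zero
semisimple part of its Lie algebra, and fixes a non-zero vector there \cite{BM}.
The centralizer of $a$ is again infinite. \qed

\section{Low dimensions}\label{sec:low}

In this section, $M$ is $1$-connected and $a$ has no invariant geodesic. By
\cite{GH}, $M$ is elliptic and $m$ is even. By Theorem~\ref{thm:sym}, $a$ has
finite order $n$. By Lemma~\ref{lem:grove}, it has a single fixed point $x_0$.

\subsection{The possible rational types.}
Choose a minimal model $(\bigwedge(V\oplus W),d)$ of $M$ on which $a$ acts by
linear maps of the generators \cite[\S3.3]{FOT}. Here $V$ is the even part and
$W$ the odd part. Let $u_1\ge\dots\ge u_r$ be the degrees of a basis of $V$, and
$w_1-1\ge\dots\ge w_q-1$ those of a basis of $W$. Let $d_0\colon W\to\bigwedge V$
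be the component of $d$ in $\bigwedge V$. We recall from \cite{H,FH} (see also
\cite[\S32]{FHT}) that $\bigwedge V/(d_0W)$ is finite-dimensional, that $q\ge r$,
with equality if and only if $\chi(M)\ne0$, that $w_i\ge2u_i$ for $i\le r$, and
that
\begin{equation}\label{eq:dim}
m=\sum_{i\le r}(w_i-u_i)+\sum_{j>r}(w_j-1)\ \ge\ \sum_{i\le r}u_i+3(q-r)\, .
\end{equation}

By Lemma~\ref{lem:adm}, the eigenvalues of $a$ on $V$ and $W$ are admissible, and
each degree occurs an even number of times. Moreover:
\begin{equation}\label{eq:power}
\begin{gathered}
\text{if $\lambda$ is an eigenvalue on $V^u$, then}\\
\text{$\lambda^s$ is an eigenvalue on $W^{su-1}$ for some $s\ge2$.}
\end{gathered}
\end{equation}
To see this, take eigenbases over $\C$, and let $x$ be a basis vector of $V^u$ with
eigenvalue $\lambda$. Since $\bigwedge V/(d_0W)$ is finite-dimensional, some $d_0y$
contains a pure power $x^s$. Minimality gives $s\ge2$.

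\begin{prop}\label{prop:types}
If $m\le12$, then one of the following holds.
\begin{enumerate}
\item\label{t1} $M$ is rationally equivalent to $S^3\times S^3$, $S^5\times S^5$
or $(S^3)^4$.
\item\label{t2} $m=8$ and
\[
H^*(M,\C)=\C[x_1,x_5,x_7,x_{11}]/(x_1^2,x_5^2,x_7^2,x_{11}^2)\, ,
\]
where $|x_j|=2$ and $a^*x_j=\zeta^jx_j$, with $\zeta=e^{2\pi i/12}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $r=0$, the degrees of $W$ are $(3,3)$, $(5,5)$ or $(3,3,3,3)$, and $d=0$. This
is case \eqref{t1}.

Let $r>0$. Suppose that $V^{u_1}$ has an eigenvalue of order $6$. Then $s\ge5$ in
\eqref{eq:power}, so $w_1\ge w_2\ge5u_1$, and $m\ge8u_1\ge16$. This is excluded.
If $u_1\ge4$, then \eqref{eq:dim} forces $\dim V^{u_1}=2$, and the eigenvalues on
$V^{u_1}$ do have order $6$. Hence $V=V^2$, with $r\le6$ and with no eigenvalue of
order $6$.

It follows that $V$ is irreducible over $\Q$. Either $r=4$ and the eigenvalues
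have order $10$ or $12$, or $r=6$ and they have order $14$ or $18$. Since $q-r$ is
even, \eqref{eq:dim} gives $q=r$. In particular, $d_0$ is injective.

For the orders $10$, $14$ and $18$, the square of an eigenvalue is not
admissible, so $s\ge3$ in \eqref{eq:power}. For $r=6$ this gives $m>12$. For
order $10$, $\lambda^s$ must again have order $10$. Then all four $w_j$ are at
least $6$, and $m\ge16$.

So the order is $12$, and $(w_j)$ is $(6,6,4,4)$ or $(4,4,4,4)$. In the first
case, the eigenvalues on $W^5$ have order $6$. This is impossible, since $W^5$
embeds in $S^3V$, where all eigenvalues are odd powers of $\zeta$. In the second
case, $W$ embeds in $S^2V$. The products $x_jx_{j'}$ with $j\ne j'$ have
eigenvalues of order $1$, $2$ or $3$. Hence $dW\otimes\C$ is spanned by the four
squares, and we are in case \eqref{t2}.
\end{proof}

\subsection{The prime $3$.}
We now exclude case \eqref{t2} and the rational type of $S^3\times S^3$. In both,
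$6$ divides $n$. Write $n=3^\kappa n'$, with $n'$ prime to $3$, and set
\[
b=a^{3^\kappa}\, ,\qquad g=a^{n'}\, .
\]
On $\pi_k(M)\otimes\F_3$, the map $\id-b_*=(\id-a_*)^{3^\kappa}$ is bijective. By
Nakayama's lemma, $\id-b_*$ is surjective, and hence bijective, on the finitely
generated module $\pi_k(M)\otimes\Z_{(3)}$. Thus
\begin{equation}\label{eq:noinv}
(\pi_k(M)\otimes\Z_{(3)})^b=0\, ,\qquad\text{for all }k\, .
\end{equation}
As the order of $b$ is prime to $3$, taking $b$-invariants is an exact functor on
$\Z_{(3)}$-modules with an action of $\langle b\rangle$.

\begin{prop}\label{prop:eight}
Case \eqref{t2} of Proposition~\ref{prop:types} does not occur.
\end{prop}

\begin{proof}
Let $R=\Z_{(3)}[i]$, a discrete valuation ring with uniformizer $3$, and let
$L=H^2(M,R)$. Then $L=L_+\oplus L_-$, where $b$ acts on $L_\pm$ as $\pm i$. Over
$\C$, one summand is spanned by $x_1,x_5$ and the other by $x_7,x_{11}$.

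Consider Whitehead's natural exact sequence \cite{Wh},
\[
\pi_4(M)\to H_4(M,\Z)\to\Gamma(\pi_2(M))\to\pi_3(M)\, .
\]
Localize at $3$ and take $b$-invariants. By \eqref{eq:noinv}, the middle map
becomes an isomorphism. Once $2$ is inverted, this map is dual to the cup product.
Applying $\Hom(\cdot,R)$, we find that the cup product induces an isomorphism
\[
L_+\otimes_RL_-=(S^2L)^b\stackrel{\sim}{\longrightarrow}
\big(H^4(M,R)/\mathrm{torsion}\big)^b\, .
\]
Since $a$ preserves orientation, the target is an orthogonal direct summand for the
intersection form. So this form is unimodular on $L_+\otimes L_-$.

The products of two elements of $L_\pm$ span a line, generated over $\C$ by
$x_1x_5$ or by $x_7x_{11}$. Hence the form on $L_+\otimes L_-$ is a tensor product
$\beta_+\otimes\beta_-$ of non-degenerate symmetric forms with values in $\Q(i)$.
The map $\rho=(a^*)^4$ fixes both lines, so it preserves $\beta_+$. Its
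eigenvalues on $L_+$ are the two primitive cube roots of unity, so
$\det(\rho-\rho^{-1})=3$ on $L_+$.

The form $\beta_+((\rho-\rho^{-1})v,v')$ is alternating. Its determinant,
$3\det\beta_+$, is therefore a square, and $\det\beta_+$ has odd valuation.
Diagonalize $\beta_+$ and $\beta_-$ over $R$. The two diagonal entries of $\beta_+$
have different valuations, so the four diagonal entries of $\beta_+\otimes\beta_-$
cannot all be units. This is a contradiction.
\end{proof}

\subsection{Dimension six.}
Assume now that $M$ is rationally equivalent to $S^3\times S^3$. The eigenvalues of
$a$ on $H^3(M,\R)$ have order $6$, and $a$ preserves orientation. On this space
$b=-\id$, while $g$ has order $3$.

\begin{lemma}\label{lem:tors}
We have $\dim H^*(M,\F_3)\le4$.
\end{lemma}

\begin{proof}
The Hurewicz map $\pi_3(M)\to H_3(M,\Z)$ is onto. Project to the $(-1)$-eigenspace
of $b$. We obtain $\xi,\eta\in\pi_3(M)\otimes\Z_{(3)}$, with $b_*\xi=-\xi$ and
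$b_*\eta=-\eta$, which map to a basis of $H_3(M,\Z_{(3)})/\mathrm{torsion}$. The
Whitehead product $[\xi,\eta]$ is $b$-invariant, so it vanishes, by
\eqref{eq:noinv}.

After multiplying $\xi$ and $\eta$ by integers prime to $3$, we can thus extend
them to a map $S^3\times S^3\to M$. Its degree is prime to $3$, because the
intersection form of $M$ is unimodular. It is therefore injective on $\F_3$
cohomology.
\end{proof}

Let $h\ne\id$ be a power of $g$. The components of $M^h$ are orientable and have
even codimension. By Lemma~\ref{lem:tors} and Smith theory \cite[Ch.~III]{Br}, the
Betti numbers of $M^h$ add up to at most $4$. The Euler characteristic of $M^h$ is
the Lefschetz number of $h$.

\begin{lemma}\label{lem:three}
The set $M^g$ consists of $x_0$ and two further points, $x_1$ and $x_2$, which are
interchanged by $a$.
\end{lemma}

\begin{proof}
As $\chi(M^g)=3$, the Betti numbers of $M^g$ add up to $3$. Suppose that a
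component $F$ has positive dimension. It is the only such component, so it is
$a$-invariant. Since $a|_F$ has no invariant geodesic, it has a fixed point, and
$x_0\in F$. Any other component would be a single point, fixed by $a$. So $F=M^g$.

Thus $F$ is a $4$-manifold with $b_2=1$ and signature $\pm1$. Since
$H^2(M,\Q)=H^4(M,\Q)=0$, the Euler class of its normal bundle and the class
$p_1(M)$ vanish rationally. Hence $p_1(F)=0$, contrary to the signature theorem.

So $M^g$ consists of three points, and $a$ fixes only one of them.
\end{proof}

\begin{prop}\label{prop:six}
The manifold $M$ is not rationally equivalent to $S^3\times S^3$.
\end{prop}

\begin{proof}
For an isolated fixed point $x$ of an orientation-preserving isometry $h$, set
$c(h,x)=\prod_{j=1}^3\cot(\theta_j/2)$. Here the $\theta_j$ are the rotation angles
of $dh_x$ in an oriented decomposition of $T_xM$ into planes. Suppose that $h$ has
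only isolated fixed points and rotates the plane $H^3(M,\R)$ by the angle
$\varphi$. The Atiyah--Bott formula for the signature operator \cite[\S6]{AB} then
reads $\sum_xc(h,x)=\pm2\sin\varphi$. As $c(g,x_1)=c(g,x_2)$, we get
\begin{equation}\label{eq:sign}
c(a,x_0)=\pm\sqrt3\, ,\qquad c(g,x_0)+2c(g,x_1)=\pm\sqrt3\, .
\end{equation}
If $g^3=\id$, then $|c(g,x_j)|=3^{-3/2}$, and the second equation fails. Hence
$g^3\ne\id$.

Let $\Sigma=M^{g^3}$. It is non-empty and $\chi(\Sigma)=0$, so some component has
odd cohomology. The Betti numbers of this component already add up to $4$. Thus
$\Sigma$ is either a torus, or a connected $4$-manifold with Betti numbers
$1,1,0,1,1$. In the latter case $g$, being of odd order, would act trivially on
$H^*(\Sigma,\Q)$. This would give $\chi(M^g)=0$. So $\Sigma$ is a torus.

On $\Sigma$, $a$ is a conformal automorphism with exactly one fixed point. It is
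therefore a linear rotation by $\pm\pi/3$. Consequently $g$ rotates $\Sigma$ by the
same angle, $\pm2\pi/3$, at each of its three fixed points.

Let $\theta$ and $\theta'$ be the angles of $a$ normal to $\Sigma$ at $x_0$. The
first equation in \eqref{eq:sign} gives $|\cot(\theta/2)\cot(\theta'/2)|=1$, that
is, $\theta'\equiv\pi\pm\theta\pmod{2\pi}$. Since $n'$ is even, the normal
eigenvalues of $g$ at $x_0$ are $\mu,\mu,\bar\mu,\bar\mu$ for some $\mu=e^{2it}$.
The order of $\mu$ is a power of $3$, and it is at least $9$ because
$\mu^3\ne1$.

Give the normal bundle of $\Sigma$ the complex structure in which $g^3$ acts as the
scalar $\mu^3$. Then $g$ has eigenvalues $\mu,\mu$ at $x_0$, and
$\mu\omega^s,\mu\omega^{s'}$ at $x_1$, for some $s,s'\in\Z/3$, where
$\omega=e^{2\pi i/3}$. Put
\[
y_s=\cot\Big(t+\frac{s\pi}{3}\Big)=i\,\frac{\mu\omega^s+1}{\mu\omega^s-1}\, .
\]
The second equation in \eqref{eq:sign} becomes
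\begin{equation}\label{eq:cot}
y_0^2+2y_sy_{s'}=\pm3\, .
\end{equation}

The field $\Q(\mu)$ has an automorphism which sends $\mu$ to $\mu\omega$ and fixes
$\omega$. It shifts all indices in \eqref{eq:cot} by one. The numbers $y_0,y_1,y_2$
are the roots of $y^3-3Cy^2-3y+C$, where $C=\cot3t$. Hence
\[
y_0^2+y_1^2+y_2^2=9C^2+6\, ,\qquad y_0y_1+y_1y_2+y_2y_0=-3\, .
\]
Add the three conjugates of \eqref{eq:cot}. If $s=s'$, we get $27C^2+18=\pm9$, which
is impossible. If $s\ne s'$, we get $9C^2=\pm9$. Then $\mu^3=\pm i$, whereas $\mu$
has odd order.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:low}.}
Suppose that \eqref{eq:ideal} fails. If $m\le13$, then $m\le12$. By
Propositions~\ref{prop:types}, \ref{prop:eight} and~\ref{prop:six}, $M$ is
rationally $S^5\times S^5$ or $(S^3)^4$. This proves the first two parts.

If $\chi(M)\ne0$, then $q=r$ and $m=\sum w_i-\sum u_i$. All these degrees are even,
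and each occurs an even number of times, so $4$ divides $m$. If moreover $m\le15$,
then $m\le12$. But the two remaining rational types have $\chi=0$. \qed

\section{Harmonic spinors and curvature}\label{sec:curv}

\begin{prop}\label{prop:spinor}
If an isometry $a$ of the $1$-connected closed manifold $M$ has no invariant
geodesic, then $M$ is spin and carries a non-zero harmonic spinor.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:grove}, $M$ is spin and $a$ has a single fixed point $x_0$. The
dimension $m$ is even and $da_{x_0}$ has no eigenvalue $1$, so $a$ preserves
orientation. It therefore lifts to the spin structure.

Consider the traces of the lift on the harmonic spinors of the two chiralities. By
the Atiyah--Bott formula \cite[\S8]{AB}, their difference has absolute value
\[
\prod_{j=1}^{m/2}|2\sin(\theta_j/2)|^{-1}\ne0\, ,
\]
where the $\theta_j$ are the rotation angles at $x_0$.
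\end{proof}

\subsection{Proof of Theorem~\ref{thm:curv}.}
Assume that $a$ has no invariant geodesic. Then $\tilde a$ has none either.

Part \eqref{c1}. Passing to $\wM$, we may assume that $M$ is $1$-connected. By the
Lichnerowicz formula \cite[II.8]{LM}, the spinor of Proposition~\ref{prop:spinor} is
parallel. So each de Rham factor of $M$ has holonomy $SU(j)$, $Sp(j)$, $G_2$ or
$\Spin(7)$; see \cite{Wa}.

Regard the factors as submanifolds through $x_0$. They are permuted by $a$. Let
$M_1$ be one of them, with orbit of length $l$. Then $a^l|_{M_1}$ has no invariant
geodesic. Indeed, suppose that $a^l\gamma(t)=\gamma(t+T)$ in $M_1$. The geodesic
\[
t\longmapsto\big(a^i\gamma(t-iT/l)\big)_{0\le i<l}
\]
of $M_1\times aM_1\times\dots\times a^{l-1}M_1$ would then be translated by $T/l$
under $a$.

Holonomy $G_2$ or $\Spin(7)$ means that $\dim M_1$ is $7$ or $8$, which
Theorem~\ref{thm:low} excludes. In the other cases, the parallel $2$-forms make up
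an $a^l$-invariant subspace of dimension $1$ or $3$ in
$H^2(M_1,\R)=\Hom(\pi_2(M_1),\R)$. So $a^l$ has a real eigenvalue, contrary to
Lemma~\ref{lem:adm}.

Part \eqref{c2}. By Cheeger and Gromoll \cite{CG}, $\wM=N\times\R^k$, with $N$
closed and $1$-connected, and every isometry respects this product. Since $M$ is not
flat, $\dim N>0$. The lift $\tilde a$ preserves the copy of $N$ through
$\tilde x_0$. It has an invariant geodesic there, by Part \eqref{c1}. This is a
contradiction. \qed

\section{Examples}\label{sec:ex}

\subsection{Odd factors in manifolds which are not $HH$.}
The product of an $HH$ manifold with a $1$-connected closed manifold having odd
rational cohomology is never $HH$, but Corollary~\ref{cor:main} applies to it. There
are also new examples with $WACI$ cohomology.

Let $E$ be the projectivization of $\mathcal O\oplus\mathcal O(2,2)$ over
$\C P^1\times\C P^1$. Its cohomology is the odd $WACI$
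\[
\Q[x,y,z]/(x^2,\ y^2,\ z^2-2xy)\, ,\qquad|x|=|y|=|z|=2\, .
\]
For every $j\ge1$, the manifold $E^{2j}$ has property \eqref{eq:ideal}. It is
elliptic and spin, and all its homotopy groups have even rank, so neither \cite{GH}
nor Lemmas~\ref{lem:grove} and~\ref{lem:adm} apply directly.

It is not $HH$. A simple $WACI$ with all relations in degree $4$ has just one
relation, so it equals $H^*(S^2,\Q)$. If $E^{2j}$ were $HH$, then $H^2(E^{2j},\Q)$
would be spanned by classes of square zero. But these classes span only the copies
of $x$ and $y$.

\subsection{A $WACI$ out of reach of the rational criterion.}
Let $\alpha$ be multiplication by $\zeta=e^{2\pi i/12}$ on $V=\Q(\zeta)$, placed in
degree $2$. Let $W\subset S^2V$ be the kernel of $\alpha^2-\alpha+1$. The quotient
of the symmetric algebra of $V$ by the ideal $(W)$ is a $WACI$, with the
complexification shown in Proposition~\ref{prop:types}\eqref{t2}. On both $V$ and
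$W$, the maps $\alpha$ and $\id-\alpha$ have determinant $1$.

So the determinant test on rational homotopy groups, used in \cite{PP} and in
Section~\ref{sec:main}, cannot prove Corollary~\ref{cor:main} for all $WACI$'s. To
handle this algebra, Proposition~\ref{prop:eight} needed Poincar\'e duality at the
prime $3$.

\subsection{A periodic homeomorphism of $S^3\times S^3$.}\label{ex:kervaire}
The hypersurface
\[
z_1^3+z_2^2+z_3^2+z_4^2=1
\]
in $\C^4$ is diffeomorphic to the interior of the plumbing of two tangent disc
bundles of $S^3$. These bundles are trivial, so its one-point compactification is
homeomorphic to $S^3\times S^3$. The map
\[
a(z)=(\omega z_1,-z_2,-z_3,-z_4)\, ,\qquad\omega=e^{2\pi i/3}\, ,
\]
extends to a homeomorphism of order $6$, which fixes only the point at infinity. Its
characteristic polynomial on $H_3=\pi_3$ is $z^2-z+1$; see \cite[\S9]{Mi}.

Since $S^3\times S^3$ is a group, composition gives a natural isomorphism
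\[
\pi_3(S^3\times S^3)\otimes\pi_k(S^3)\cong\pi_k(S^3\times S^3)\, .
\]
Hence $\id-a_*$ is bijective on all homotopy groups, and $\Lambda_a(S^3\times S^3)$
is weakly contractible. This explains condition (ii) in Definition~\ref{def:odd}, and
the exception $k=3$ in Theorem~\ref{thm:main}\eqref{m2}. It also shows that a proof
of \eqref{eq:ideal} for all $1$-connected manifolds must use more than periodicity
and the conclusions of Lemma~\ref{lem:grove}.

\end{document}
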